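# A short proof of modularity for nearly ordinary 2-adic residually dihedral Galois representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Allen's modularity theorem for nearly ordinary, residually dihedral 2-adic Galois representations over totally real fields. We keep the Skinner–Wiles strategy, but patch modular forms of varying central character, using standard Taylor–Wiles primes that split in a Kummer tower of $S$-units. A trace identity produces these primes. No open image theorem, twisting action, structure theorem for the local rings at 2, or case of Leopoldt's conjecture is needed.

## Introduction

An irreducible two-dimensional $p$-adic Galois representation of a totally real field is expected to come from a Hilbert modular form whenever it is geometric and totally odd. For $p=2$, the lifting theorems of Khare–Wintenberger [KW] and Kisin [Ki2] require a non-solvable residual image, which excludes every elliptic curve. Allen [All] treated the solvable irreducible case for nearly ordinary representations, by combining their method with that of Skinner and Wiles [SW1, SW2].

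There has been much related work since. Allen, Khare and Thorne [AKT] prove a residually dihedral 2-adic theorem over CM fields, under different hypotheses. Thorne [Th3] proves potential modularity of ordinary, potentially crystalline representations of weight two, with no residual hypothesis. The preprint [OAI] builds on this to treat all odd regular 2-adic representations over $\mathbb Q$. Dotto and Thorne [DT] treat residually reducible representations over totally real fields for odd $p$. None of these statements contains Allen's theorem, and we know of no proof of it other than the original. We give a simpler one.

**Theorem** (Allen). *Let $F$ be a totally real field and let $\rho:G_F\to \mathrm{GL}_2(\overline{\mathbb Q}_2)$ be continuous and ramified at only finitely many places. Let $k_\tau\ge2$ and $w_\tau$ be integers, indexed by the embeddings $\tau:F\to\overline{\mathbb Q}_2$, such that $w=k_\tau+2w_\tau$ does not depend on $\tau$. Suppose that:*

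1. *$\det\rho$ is $\epsilon_2^{w-1}$ times a character of finite order;*
2. *for each $v\mid2$, $\rho|_{G_v}$ has a one-dimensional quotient $\chi_v$ with $\chi_v(y)=y^{-\mathbf w}$ for $y\in F_v^\times$ near $1$;*
3. *$\det\rho$ is $-1$ on every complex conjugation;*
4. *$\bar\rho$ is absolutely irreducible, and either has solvable image or is the reduction of $\rho_{\pi_0}$ for a nearly ordinary, regular algebraic, cuspidal $\pi_0$;*
5. *if $\bar\rho|_{G_L}$ is abelian for a CM quadratic extension $L/F$, then some $v\mid2$ does not split in $L$.*

*Then $\rho\cong\rho_\pi$ for a nearly ordinary, regular algebraic, cuspidal automorphic representation $\pi$ of $\mathrm{GL}_2(\mathbb A_F)$.*

The first alternative in (4) gives the theorem in the introduction of [All]. The second gives [All, Theorem 5.2.1]. No result of [All] is used below.

### Strategy

The plan is that of [SW2] and [All]. A Hida family $M$ is a module over a deformation ring $R$. Patching shows that $M$ has full support near suitable one-dimensional primes of characteristic 2. Grothendieck's connectedness theorem then spreads the support from one component to the next. We make five changes.

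*The central character varies.* Khare and Wintenberger let the determinant vary on the Galois side only, and recover the fixed determinant through a patched twisting action. We let it vary on the automorphic side too. Enlarging the Kummer extension used in [KW], we adjoin all 2-power roots of all $S$-units. Each auxiliary prime then carries two independent diamond operators, and the dimensions match without a group action.

*A trace identity supplies the auxiliary primes.* A cohomology class that no auxiliary prime detects gives a first-order deformation with constant trace over the Kummer tower. Such a deformation is trivial there, by the argument of Carayol [Ca2]. This replaces Pink's theorem and the cocycle calculations of [All, §3]. The resulting Frobenius elements have distinct residual eigenvalues, so the usual control theorem and the usual patching apply. For related uses of traces in characteristic zero, see [NT] and [Th2].

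*At 2 we only count.* Patching needs only an upper bound for a tangent space. Connectedness needs only an upper bound for a number of equations, provided we work on the scheme that records the stable lines. So we never show that a local ring at 2 is a domain or is normal. Schemes of stable lines are used in [Ger] and [All], and in a connectedness argument in [OAI].

*Taylor's method replaces level raising and lowering.* We use the argument of [Ta2], with inertial eigenvalues $(1,1)$ and $(1,-1)$. It was applied at one-dimensional primes in [Th1] and [Pan]. We prove the version we need.

*An elementary bound replaces Leopoldt's conjecture.* We need only that a certain 2-adic rank of units is unbounded in a $\mathbb Z_3$-tower. This holds because a faithful $\mathbb Q_2$-representation of $\mathbb Z/3^j$ has large dimension.

### Outline

Section 1 defines the deformation rings and proves the local and global facts about them. Section 2 constructs the Hida families, and §3 finds the auxiliary primes. Section 4 proves the theorem under assumptions (A1)–(A5) below. Section 5 reduces to that case by base change.

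### Notation and conventions

We write $G_v$, $\mathcal O_v$ and $q_v$ for the decomposition group, the integers and the residue cardinality at $v$, and $\epsilon_2$ for the cyclotomic character. Class field theory sends uniformizers to arithmetic Frobenius elements, and is used without comment. For $v\mid 2$ and $y\in F_v^\times$, put $y^{\mathbf w}=\prod\tau(y)^{w_\tau}$, the product being over the $\tau$ that induce $v$. Let $\mathcal O$ be the ring of integers of a large finite extension of $\mathbb Q_2$, with uniformizer $\varpi$ and residue field $\mathbb F$. Cocycles and derivations are continuous.

For $v\mid2$ and $0\ne y\in\mathcal O_v$, the normalized Hecke operator in weight $(\mathbf k,\mathbf w)$ is
$$U_y=y^{-\mathbf w}\sum_{\beta\in\mathcal O_v/y}\begin{pmatrix}y&\beta\\0&1\end{pmatrix}.$$
It acts on vectors fixed by the integral upper unipotent matrices. A regular algebraic cuspidal $\pi$ is *nearly ordinary* if, for each $v\mid2$, the $U_y$ have a common eigenvector in $\pi_v$ whose eigenvalues $\theta_v(y)$ are 2-adic units.

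We use the Jacquet–Langlands correspondence, the duality and Euler characteristic theorems of Galois cohomology [NSW], and the following standard facts.

**(F1)** [Ca1, Ta1, Wil, Hi2] A regular algebraic cuspidal $\pi$ has a Galois representation $\rho_\pi$, compatible with the local Langlands correspondence at odd places. At unramified odd places, Frobenius has characteristic polynomial $X^2-T_vX+q_vS_v$. If $\pi$ is nearly ordinary, then $\theta_v$ is a quotient of $\rho_\pi|_{G_v}$ for $v\mid 2$.

**(F2)** [Ca2] Let $\mathbf T$ be a complete local subring, with finite residue field, of a finite product of 2-adic integer rings. A residually absolutely irreducible representation over the product whose traces lie in $\mathbf T$ descends to $\mathbf T$, uniquely up to conjugacy.

**(F3)** [Lan], [Ger, §5] Let $F'/F$ be a totally real solvable Galois extension with $\rho|_{G_{F'}}$ irreducible. Then $\rho$ comes from a nearly ordinary regular algebraic cuspidal representation if and only if $\rho|_{G_{F'}}$ does.

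**(F4)** (Dickson) The projective image of $\bar\rho$ is either $\mathrm{SL}_2(\mathbb F_q)$ with $q\ge4$ a power of 2, or dihedral of order $2m$ with $m\geq 3$ odd.

In the second case we call $\bar\rho$ *dihedral*, and $L$ denotes the fixed field of the rotations. In characteristic 2, an element of $\mathrm{GL}_2$ has trace zero exactly when its eigenvalues coincide, that is, when its projective order is at most 2.

## 1. Deformation theory

We first fix the setting and the deformation rings. We then prove a tangent space bound at 2, a support criterion away from 2, a connectedness statement, and a criterion for a deformation not to be dihedral.

### 1.1. The deformation problem

**1.1.1.** Let $\rho:G_F\to\mathrm{GL}_2(\mathcal O)$ satisfy (1)–(5). Put $d=[F:\mathbb Q]$ and $d_v=[F_v:\mathbb Q_2]$, and let $s$ be the number of places above 2. Until §5 we fix a finite set $\Sigma$ of odd places, put $e=3s+2|\Sigma|+1$, and assume the following.

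- **(A1)** The degree $d$ is even. The group $\bar\rho(G_v)$ is a 2-group for $v\mid2$. The representation $\bar\rho$ is unramified at all odd places, and $\operatorname{tr}\bar\rho(\mathrm{Frob}_v)=0$ for $v\in\Sigma$.
- **(A2)** There is a nearly ordinary $\pi_0$ with $\bar\rho_{\pi_0}\cong\bar\rho$. In both $\rho$ and $\rho_{\pi_0}$, inertia at an odd place $v$ acts unipotently, and acts trivially if $v\notin\Sigma$.
- **(A3)** There is a totally real quadratic extension of $F$ whose set of ramified odd places is $\Sigma$.
- **(A4)** Let $D$ be the quaternion algebra over $F$ ramified exactly at the infinite places, and let $Z=(\mathbb A_F^\infty)^\times$. Let $U_0(\Sigma)\subset\mathrm{GL}_2(\widehat{\mathcal O}_F)$ consist of the matrices that are upper triangular modulo each $v\in\Sigma$. Then $D^\times\cap xU_0(\Sigma)Zx^{-1}=F^\times$ for all $x\in\mathrm{GL}_2(\mathbb A_F^\infty)$.
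- **(A5)** We have $d_v>e$ for all $v\mid2$. If $\bar\rho$ is dihedral and $L$ is not CM, then the closure of $\mathcal O_L^-=\ker(\mathrm{Nm}:\mathcal O_L^\times\to\mathcal O_F^\times)$ in $(\mathcal O_L\otimes\mathbb Z_2)^\times$ has $\mathbb Z_2$-rank greater than $e$.

**1.1.2.** Let $\mathcal O[\zeta]=\mathcal O[X]/(X^2-1)$, a local ring. Let $\xi:G_F\to\{1,\zeta\}$ be the character of the extension in (A3), and put $\delta=\xi\det\rho$.

For $v\mid2$, the pro-2 completion of $F_v^\times$ is the product of a finite cyclic group and $\mathbb Z_2^{d_v+1}$. Let $\Gamma_v$ be its quotient by torsion. Let $\Gamma\cong\mathbb Z_2^d$ be the image of $\prod_{v\mid2}\mathcal O_v^\times$ in $\prod_{v\mid 2}\Gamma_v$, and write $[y]$ for the image of $y$.

Choose a finite set $S_1$ of odd places, disjoint from $\Sigma$, that generates the class group of $F$. Put
$$S_0=S_1\cup\{v\mid2\infty\},\qquad S=S_0\cup\Sigma,\qquad F_n=F(\mu_{2^n},\mathcal E^{1/2^n}),$$
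where $\mathcal E$ is the group of $S_0$-units of $F$.

A *Taylor–Wiles set of level $n$* is a finite set $Q$ of places $v\notin S$ that split completely in $F_n$ and for which $\bar\rho(\mathrm{Frob}_v)$ has distinct eigenvalues. We fix an ordering $\bar\alpha_v,\bar\beta_v$ of these. As usual, since $\bar\alpha_v/\bar\beta_v\ne1=q_v$ in $\mathbb F$, every lift of $\bar\rho|_{G_v}$ is a sum of two corresponding characters $\alpha_v,\beta_v$. Put
$$\Delta_Q=\prod_{v\in Q}\mathcal O_v^\times/(\mathcal O_v^\times)^{2^n}\cong(\mathbb Z/2^n)^{|Q|},\qquad \Lambda_Q=\mathcal O[\zeta][[\Gamma]][\Delta_Q\times\Delta_Q].$$

**1.1.3.** For $v\in\Sigma$, fix a Frobenius lift $\varphi_v$ and a generator $\iota_v$ of tame inertia. For $v\mid\infty$, let $c_v$ be complex conjugation.

Let $R_Q$ be the complete local $\mathcal O[\zeta]$-algebra that classifies the following data: a deformation $r$ of $\bar\rho$ unramified outside $S\cup Q$, and for each $v\mid2$ a character $\theta_v$ of $G_v$ such that $\theta_v/\chi_v$ factors through $\Gamma_v$. We put $\theta_v'=\delta/\theta_v$ and impose these conditions.

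- (a) For $v\mid2$: $\det r=\delta$ on $G_v$, and $(r(\sigma)-\theta'_v(\sigma))(r(\sigma')-\theta_v(\sigma'))=0$ for all $\sigma,\sigma'\in G_v$.
- (b) For $v\in S_1$: $r$ is unramified at $v$, and $\det r=\delta$ on $G_v$.
- (c) For $v\mid\infty$: $r(c_v)$ has characteristic polynomial $X^2-1$.
- (d) For $v\in\Sigma$: $r(\iota_v)$ has characteristic polynomial $(X-1)(X-\zeta)$.
- (e) For $v\in Q$: $\alpha_v^{2^n}$ and $\beta_v^{2^n}$ are unramified.

The restrictions to inertia of $\theta_v/\chi_v$, $\alpha_v$ and $\beta_v$ make $R_Q$ a $\Lambda_Q$-algebra. Its quotient by the augmentation ideal $\mathfrak a_Q$ of $\Delta_Q\times\Delta_Q$ is $R_\emptyset$. Over $R_\emptyset$, the character $\det r/\delta$ factors through the class group and is trivial on $S_1$, so it is trivial.

Put $R=R_\emptyset/(\zeta-1)$, and fix a lift $r$ representing its universal deformation. The pair $(\rho,(\chi_v))$ is an $\mathcal O$-point of $R$.

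Following Kisin [Ki1], let $R_Q^\square$ classify the same data together with one basis for each $v\in S$. It is a power series ring over $R_Q$ in $4|S|-1$ variables. We choose them so that setting them to zero and mapping to $R$ gives the lift $r$ at each $v$. Let $P_v$ classify the local lifts at $v\in S$ (with $\theta_v$ if $v\mid 2$) that satisfy the relevant condition (a)–(d). Then $R_Q^\square$ is an algebra over the completed tensor product $P$ of the $P_v$ over $\mathcal O[\zeta]$.

### 1.2. Local deformations at 2

From now on $A=\mathbb F[[t]]$, $A_m=A/t^m$ and $K=\mathbb F((t))$. The group $1+tA$ is torsion-free. By (A1), at any $A$-point of $P_v$ with $v\mid 2$, the character $\theta_v$ takes values in $1+tA$, and $\theta'_v=\theta_v^{-1}$.

**Lemma 1.2.1.** *Let $v\mid2$, and let $P_v\to A$ be a point with $\theta_v\ne1$. Then $\operatorname{Der}_{\mathcal O[\zeta]}(P_v,A)$ has rank at most $2d_v+3$.*

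*Proof.* A derivation is a lift $(\tilde r,\tilde\theta)$ of the point to $A[\varepsilon]$, where $\varepsilon^2=0$. Choose $\sigma_0$ with $\theta_v(\sigma_0)\ne\theta_v'(\sigma_0)$. Over $K[\varepsilon]$, the image of $\tilde r(\sigma_0)-\tilde\theta(\sigma_0)$ is a line. By (a), $G_v$ acts on it by $\tilde\theta'$, and on the quotient by $\tilde\theta$.

Recording this line and $\tilde\theta$ gives a linear map to a $K$-vector space of dimension $1+(d_v+1)$. Its kernel consists of lifts in which only the upper right entry varies. So the kernel embeds in $Z^1(G_v,A(\theta_v^{-2}))\otimes_AK$.

By the Euler characteristic formula and local duality,
$$\operatorname{length}Z^1(G_v,A_m(\theta_v^{-2}))=(d_v+1)m+\operatorname{length}H^0(G_v,A_m(\theta_v^{2})).$$
The last term is bounded because $\theta_v^2\neq1$. Hence the kernel has rank at most $d_v+1$. ∎

### 1.3. Local models away from 2

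Let $\mathcal C$ be a complete discrete valuation ring over $\mathcal O$, with uniformizer $\varpi$ and residue field $K$. We define schemes over $\mathcal C[\zeta]$.

For $v\mid\infty$, let $\mathcal M_v$ be the scheme of matrices with characteristic polynomial $X^2-1$. For $v\in\Sigma$, let $\mathcal M_v$ be the scheme of pairs $(\Phi_v,\Psi_v)$ in $\mathrm{GL}_2$ such that $\Phi_v\Psi_v\Phi_v^{-1}=\Psi_v^{q_v}$ and $\Psi_v$ has characteristic polynomial $(X-1)(X-\zeta)$. For an integer $g\geq 0$, put
$$\mathcal M=\mathbb A^g\times\prod_{v\in\Sigma\text{ or }v\mid\infty}\mathcal M_v,\qquad \nu=1+g+4|\Sigma|+2d.$$
A superscript $\pm$ on a scheme, ring or module over $\mathcal O[\zeta]$ means that we set $\zeta=\pm1$. The two specializations agree modulo $\varpi$.

**Proposition 1.3.1.** *Let $B$ be the completed local ring of $\mathcal M$ at a $K$-point $x$ where $\operatorname{tr}\Phi_v=0$ for all $v\in\Sigma$. Let $N$ be a finite $B$-module such that $N^+$ and $N^-$ are nonzero and Cohen–Macaulay of dimension $\nu$. Then the support of $N^+$ is $\operatorname{Spec}B^+$.*

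*Proof.* For $v\mid\infty$, $\mathcal M_v^\pm$ is the quadric $a^2+bc=1$. It is flat over $\mathcal C$ of relative dimension 2, with smooth generic fibre and geometrically integral special fibre.

For $v\in\Sigma$ we use three schemes over $\mathcal C$. The first is $\mathcal N_v^{\rm ur}=\{\Psi_v=1\}\cong\mathrm{GL}_2$. The other two classify a line and a pair of invertible matrices which, in a basis adapted to the line, have the following shapes:
$$\mathcal N_v^{\rm st}:\quad\Phi_v=\begin{pmatrix}q_va&b\\0&a\end{pmatrix},\quad\Psi_v=\begin{pmatrix}1&z\\0&1\end{pmatrix};$$
$$\mathcal N_v^-:\quad\Phi_v=\begin{pmatrix}a_1&b\\0&a_2\end{pmatrix},\quad\Psi_v=\begin{pmatrix}1&z\\0&-1\end{pmatrix},\quad z(a_1-a_2)=2b.$$
All three are flat of relative dimension 4, with smooth generic fibre and geometrically reduced special fibre. The first two have geometrically integral special fibre.

The proper maps from $\mathcal N_v^{\rm ur}$ and $\mathcal N_v^{\rm st}$ together cover $\mathcal M_v^+$: if $\Psi_v\ne1$, take the line $\ker(\Psi_v-1)$. On $\mathcal M_v^-$ we have $\Psi_v^2=1$, so the two matrices commute, and this is what the equation for $\mathcal N_v^-$ expresses. Thus the proper map $\mathcal N_v^-\to\mathcal M_v^-$ is surjective.

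At $x$, the matrices $\Phi_v$ and $\Psi_v$ commute and each has a single eigenvalue. Their common stable lines therefore form one geometric point or all of $\mathbb P^1$. So each of the three maps has an empty or geometrically connected fibre over $x$.

Taking products gives a cover $\mathcal N^-\to\mathcal M^-$. It also gives a cover of $\mathcal M^+$ by schemes $\mathcal N^I$, for $I\subset\Sigma$, in which $\mathcal N_v^{\rm st}$ is used exactly at the places of $I$.

Let $\mathcal N$ be any of these products. It is flat of relative dimension $\nu-1$, with smooth generic fibre and reduced special fibre, so it is normal. By excellence, $\operatorname{Spec}B\to\mathcal M$ is a regular morphism, so $\mathcal N_B=\mathcal N\times_{\mathcal M}\operatorname{Spec}B$ is normal. Also, $\mathcal N_B$ is proper over a local scheme, with connected or empty closed fibre. Hence it is irreducible or empty, and so is its closed image $V(\mathcal N)\subset\operatorname{Spec}B$. Moreover $\dim B\le\nu$.

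It follows that $\operatorname{Spec}B^-=V(\mathcal N^-)$ is the support of $N^-$. Since $N^+/\varpi=N^-/\varpi$, the support of $N^+$ contains the special fibre of $\operatorname{Spec}B^+$. This support is equidimensional of dimension $\nu$, so it is a union of some of the $V(\mathcal N^I)$.

Suppose that $V(\mathcal N^I)\neq\emptyset$. Let $\eta\in\mathcal M$ be the image of the generic point of the special fibre of $\mathcal N^I$. It specializes to $x$, so by flatness some prime of $B^+$ lies over it. That prime is in the support of $N^+$.

At $\eta$ we have $\Psi_v\ne1$ for $v\in I$, and $\operatorname{tr}\Phi_v\ne0$ for $v\notin I$. So $\eta$ is not in the image of $\mathcal N^J$ for any $J\ne I$. Thus $V(\mathcal N^I)$ occurs in the union. ∎

### 1.4. Global deformations

Let $G'$ be the Galois group of the maximal extension of $F$ unramified outside $\Sigma\cup\{v\mid2\infty\}$. Let $R'$ classify the deformations of $\bar\rho$ on $G'$ with determinant $\det\rho$. The next lemma is a standard local-to-global count, as in [Böc].

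**Lemma 1.4.1.** *We have $R'\cong\mathcal O[[x_1,\dots,x_a]]/(f_1,\dots,f_b)$ with $a-b\ge2d$.*

*Proof.* Write $h^i$ and $h_v^i$ for the dimensions of the cohomology of $G'$ and $G_v$ with coefficients in the trace zero matrices $\mathrm{ad}^0\bar\rho$. The ring of lifts with determinant $\det\rho$ is a power series ring over $R'$ in three variables. Present it as $T/J$, with $T$ a power series ring over $\mathcal O$ in $\dim Z^1(G',\mathrm{ad}^0\bar\rho)=h^1+3-h^0$ variables.

For each real $v$, the image of $c_v$ in $\mathrm{GL}_2(T/J)$ has trace zero, by Cayley–Hamilton. Lift it to $g_v\in\mathrm{GL}_2(T)$ of determinant $-1$. If $\bar\rho(c_v)\ne1$, we can arrange that $\operatorname{tr}g_v=0$, because the quadric $a^2+bc=1$ is smooth at $\bar\rho(c_v)$. Let $d'$ be the number of remaining real places. Let $J'\subset J$ be the ideal generated by their $d'$ traces.

Obstruction theory [Maz, §1.6] embeds the dual of $J/\mathfrak m_TJ$ in $H^2(G',\mathrm{ad}^0\bar\rho)$. Since $g_v^2\equiv1\pmod{J'}$, a functional that kills $J'$ gives a class that vanishes at every real place. By the Poitou–Tate sequence, restriction of $H^2$ to the real places is surjective. So $J$ needs at most $d'+h^2-\sum_{v\mid\infty}h_v^2$ generators.

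By the global Euler characteristic formula, the number of variables exceeds the number of relations by at least
$$3+3d-\sum_{v\mid\infty}(h_v^0-h_v^2)-d'.$$
Here $h_v^0-h_v^2$ is the rank of $1+c_v$ on $\mathrm{ad}^0\bar\rho$. This is $0$ if $\bar\rho(c_v)=1$, and is $1$ otherwise. The total is $2d+3$, and three more relations give $R'$. ∎

Let $X\subset(\mathbb P^1_R)^s$ be the closed subscheme of tuples $(\ell_v)_{v\mid2}$ such that $\ell_v$ is $r(G_v)$-stable with quotient character $\theta_v$.

We use Grothendieck's connectedness theorem [SGA2, XIII, 2.1] in the following form. Let $T$ be a complete Noetherian local domain and let $f_1,\dots,f_b\in\mathfrak m_T$. If $\operatorname{Spec}T/(f_1,\dots,f_b)$ is a union of two proper closed subsets, then their intersection has dimension at least $\dim T-b-1$.

**Proposition 1.4.2.** *Divide the irreducible components of $X$ into two nonempty classes, with unions $X_1$ and $X_2$. Then the image of $X_1\cap X_2$ in $\operatorname{Spec}R$ is closed of dimension at least $d-3s-|\Sigma|$.*

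*Proof.* By (A1), the reduced closed fibre of $X$ is a product of points and projective lines. So $X$ is connected, and $X_1\cap X_2$ contains a closed point $x$.

To describe $\widehat{\mathcal O}_{X,x}$, we may enlarge $\mathbb F$ so that $x$ is rational. The lines determine the $\theta_v$. So this ring is obtained from $R'$ by adjoining $s$ coordinates for the lines and imposing the following equations.

- For each $v\mid2$, $d_v+2$ equations make $\ell_v$ stable. Indeed, $G_v$ acts through its maximal pro-2 quotient, which has $d_v+2$ generators.
- For each $v\mid2$, one equation makes $\theta_v/\chi_v$ factor through $\Gamma_v$.
- For each $v\in\Sigma$, there is the equation $\operatorname{tr}r(\iota_v)=2$.

Conditions (a)–(d) then hold. There are $d+3s+|\Sigma|$ equations in all.

The preimages of $X_1$ and $X_2$ in $\operatorname{Spec}\widehat{\mathcal O}_{X,x}$ are proper closed subsets. So Lemma 1.4.1 and the connectedness theorem give
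$$\dim(X_1\cap X_2)\ge2d+s-(d+3s+|\Sigma|).$$
Projection from $(\mathbb P^1_R)^s$ is closed and lowers dimension by at most $s$. ∎

### 1.5. Dihedral deformations

Call a point $R\to A$ *dihedral* if $\bar\rho$ is dihedral and $r|_{G_L}$ is reducible over $\overline K$. Write $\theta:\Gamma\to1+tA$ for the character given by the $\theta_v$.

**Lemma 1.5.1.** *There are finitely many closed subgroups $\Gamma'\subset\Gamma$, each of rank greater than $e$ and independent of $\mathbb F$, with the following property. If $\theta$ is nontrivial on each $\Gamma'$ at a point $R\to A$, then the point is not dihedral, and $\theta_v\ne1$ for all $v\mid2$.*

*Proof.* First include the images of the groups $\mathcal O_v^\times$, which have ranks $d_v>e$. This ensures that $\theta_v\ne1$. At a dihedral point, $r$ is induced over $\overline K$ from a character $\vartheta$ of $G_L$, so its trace vanishes outside $G_L$.

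Suppose that some $v\mid2$ does not split in $L$. At a dihedral point, $\theta_v+\theta_v^{-1}=0$ on $G_v\smallsetminus G_L$. So $\theta_v=1$ on this set, which generates $G_v$. No further subgroups are needed.

Suppose that every $v\mid2$ splits. Then $L$ is not CM, by (5). For each way of choosing a place $\tilde v$ of $L$ above every $v\mid2$, include the closure of the image of $\mathcal O_L^-$ under $u\mapsto([u_{\tilde v}])_v$. The component of $u$ at the other place above $v$ is $u_{\tilde v}^{-1}$. So these subgroups have rank greater than $e$, by (A5).

At a dihedral point, choose the $\tilde v$ so that $\vartheta$ is $\theta_v$ at $\tilde v$ and $\theta_v^{-1}$ at its conjugate. The character $\vartheta$ has finite order on inertia at the places not above 2. So global reciprocity shows that $\prod_v\theta_v(u_{\tilde v})^2$ is a root of unity for $u\in\mathcal O_L^-$. As $1+tA$ is torsion-free, $\theta$ is trivial on the corresponding $\Gamma'$. ∎

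## 2. Modular forms

We construct Hida families on $D^\times$ [Hi1], with a central character that takes values in $\Lambda_Q$. Assumption (A4) makes them free. We then attach Galois representations to them.

### 2.1. Hida families

**2.1.1.** Let $Q$ be a Taylor–Wiles set of level $n$. Since $S_1$ generates the class group,
$$Z=F^\times\cdot\Big(\prod_{v\in S_0,\ v\nmid\infty}F_v^\times\times\prod_{v\notin S_0}\mathcal O_v^\times\Big),$$
and the two factors meet in $\mathcal E$. The projection of the second factor to $\Delta_Q$ kills $\mathcal E$, because the places of $Q$ split in $F_n$. It therefore extends to a character $Z/F^\times\to\Delta_Q$.

The two copies of $\Delta_Q$ in $\Lambda_Q^\times$ thus give characters $\omega_1,\omega_2$ of $Z/F^\times$. They are trivial at $S_0$ and unramified outside $Q$. Put $\Omega=\epsilon_2^{-1}\delta\,\omega_1\omega_2$. By (3) and (A3), this is also a character of $Z/F^\times$.

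**2.1.2.** Let $\Lambda_{Q,j}$ be the quotient of $\Lambda_Q$ in which $\Gamma$ is replaced by $\Gamma/\Gamma^{2^j}$. Let $U\subset U_0(\Sigma)$ consist of the matrices that are also upper triangular modulo $2^b$ and modulo each $v\in Q$.

For $u\in U$, let $a_1,a_2$ be the diagonal entries of $u_v$. Define $\Theta(u)\in\Lambda_{Q,j}^\times$ to be the product of the factors
$$\begin{cases}(a_1a_2)^{\mathbf w}a_2^{\mathbf k-2}\,\Omega(a_2)\,\chi_v(a_1/a_2)\,[a_1/a_2]&v\mid2,\\ \xi(a_2)&v\in\Sigma,\\ \omega_1(a_1)\,\omega_2(a_2)&v\in Q.\end{cases}$$
By (1) and (2), the first expression is 1 for $a_1,a_2$ near 1. So $\Theta$ is a character once $b\geq 1$ is large.

Let $W=\bigotimes_\tau(\mathrm{Sym}^{k_\tau-2}\mathcal O^2\otimes\det^{w_\tau})$. The group $U$ acts on it through its component $u_2$ above 2. Consider the functions
$$f:D^\times\backslash\mathrm{GL}_2(\mathbb A_F^\infty)\to W\otimes_{\mathcal O}\Lambda_{Q,j},\qquad f(xzu)=\Omega(z)\Theta(u)\,u_2^{-1}f(x)\quad(z\in Z,\ u\in U).$$
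The rules for $z$ and $u$ agree on $Z\cap U$. By (A4), such a function is given by arbitrary values on a finite set of double coset representatives. So these functions form a finite free $\Lambda_{Q,j}$-module, and the construction is exact in the coefficient module.

**2.1.3.** This module carries the commuting operators $T_v$ for $v\notin S\cup Q$, and $U_y$ for $0\neq y\in\mathcal O_v$ with $v\mid2$ or $v\in Q$. For $v\mid2$ the matrices in $U_y$ also act on $W$. For $v\in Q$ we omit the factor $y^{-\mathbf w}$. We have $U_{yy'}=U_yU_{y'}$. If $y$ is a unit, then $U_y=\chi_v(y)[y]$ for $v\mid2$, and $U_y=\omega_1(y)$ for $v\in Q$.

Let $\mathfrak m$ be the ideal generated by the maximal ideal of $\Lambda_Q$ and the elements
$$T_v-\operatorname{tr}\bar\rho(\mathrm{Frob}_v),\qquad U_y-1\ \ (v\mid2),\qquad U_y-\bar\alpha_v^{\operatorname{val}(y)}\ \ (v\in Q).$$
Let $M_{Q,j}$ be the localization at $\mathfrak m$. It is a direct summand, so it is free. It does not depend on $b$: as usual, the product over $v\mid2$ of the operators $U_2$ carries level $b+1$ into level $b$, and it is invertible after localization.

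Hence $M_Q=\varprojlim_jM_{Q,j}$ is finite free over $\Lambda_Q$, and $M_Q\otimes_{\Lambda_Q}\Lambda_{Q,j}=M_{Q,j}$. Put $M=M_\emptyset/(\zeta-1)$.

### 2.2. Galois representations and control

**Proposition 2.2.1.**

1. *The action of $\Lambda_Q$ on $M_Q$ extends to $R_Q$, with $\operatorname{tr}r(\mathrm{Frob}_v)$ acting as $T_v$ and $\theta_v(y)$ as $U_y$.*
2. *There is an isomorphism of $R_Q$-modules $M_Q/\mathfrak a_QM_Q\cong M_\emptyset$.*
3. *The module $M$ is nonzero.*
4. *If $(\rho,(\chi_v))$ lies in the support of $M$, then the conclusion of the theorem holds.*

*Proof.* (1) By Jacquet–Langlands, $M_{Q,j}\otimes\overline{\mathbb Q}_2$ is a sum of subspaces of nearly ordinary cuspidal representations $\pi$ of weight $(\mathbf k,\mathbf w)$ with $\bar\rho_\pi\cong\bar\rho$. One-dimensional representations do not occur, since their $T_v$-eigenvalues are divisible by $1+q_v$.

For $v\mid2$ or $v\in Q$, the relevant subspace of $\pi_v$ embeds in the Jacquet module, which has dimension at most two. For $v\mid2$, only one of its characters gives unit $U_y$-eigenvalues, because $k_\tau\ge2$. For $v\in Q$, (F1) shows that $\pi_v$ is a principal series, and only the character on which $U_y=\alpha_v(y)$ survives localization. So these subspaces are lines.

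Consequently the $\Lambda_Q$-algebra $\mathbf T$ generated by the Hecke operators on $M_{Q,j}$ is reduced and $\mathcal O$-flat. By (F2), the $\rho_\pi$ assemble into a deformation over $\mathbf T$. Set $\theta_v(y)=U_y$.

Conditions (a)–(e) and compatibility with $\Lambda_Q$ are equations in $\mathbf T$, so they can be checked for each $\pi$. There they follow from (F1), the definition of $\Theta$, and $\det\rho_\pi=\epsilon_2\Omega=\delta\omega_1\omega_2$. The maps $R_Q\to\mathbf T$ are compatible as $j$ varies, by the uniqueness in (F2).

(2) The quotient is the corresponding module with Iwahori level and trivial character at $Q$. We fix $j$ and remove the places $v\in Q$ one at a time. Let $N$ and $N'$ be the modules of maximal and Iwahori level at $v$, localized with respect to the operators away from $v$.

Compose the degeneracy map $N^2\to N'$ with the two trace maps. The resulting $2\times 2$ matrix of operators has determinant $(q_v+1)^2-S_v^{-1}T_v^2$. This is a unit, since $T_v$ reduces to $\bar\alpha_v+\bar\beta_v\ne0$. So $N^2\to N'$ is split injective. No $\pi$ that occurs is Steinberg at $v$, so the ranks agree and the map is an isomorphism.

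For a uniformizer $y$, the operator $U_y$ acts on $N^2$ by a companion matrix of $X^2-T_vX+q_vS_v$. By Hensel's lemma, its $\bar\alpha_v$-part is isomorphic to $N$. These isomorphisms are compatible in $j$.

(3) Modulo the maximal ideal of $\Lambda_\emptyset$, our forms take values in $W/\varpi$. Write $W$ as polynomials in $X_\tau,Y_\tau$, with $X_\tau$ fixed by the upper unipotent matrices. Let $\lambda$ extract the coefficient of $\prod Y_\tau^{k_\tau-2}$.

By (A1) and the formula for $\Theta$, the map $f\mapsto\lambda\circ f$ lands in the space of functions
$$D^\times\backslash\mathrm{GL}_2(\mathbb A_F^\infty)/U\to\mathbb F$$
with central character $\det\bar\rho$. It is surjective by (A4). The normalized matrices in $U_y$ act by $X_\tau\mapsto\tau(y)X_\tau$ and $Y_\tau\mapsto\tau(\beta)X_\tau+Y_\tau$. So the map commutes with the Hecke operators, and the product of the operators $U_2$ kills its kernel. It is therefore an isomorphism after localization at $\mathfrak m$.

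The localized target depends only on $\bar\rho$, $\Sigma$ and $b$. Now repeat the construction with $\rho_{\pi_0}$ in place of $\rho$, taking $b$ large enough for both. The resulting module is nonzero, because $\pi_0$ contributes to it at $\zeta=1$, by (A2). Hence $M\ne0$.

(4) The point lies over the trivial character of $\Gamma$. So it is in the support of $M_{\emptyset,0}$, and it is the eigensystem of one of the $\pi$ in the proof of (1). ∎

## 3. Galois cohomology and auxiliary primes

In this section we fix a point $R\to A$ that is not dihedral. Let $r:G\to\mathrm{GL}_2(A)$ be the corresponding representation of $G=G_{F,S}$. Let $\mathrm{ad}=M_2(A)$ with the adjoint action, and put $\mathrm{ad}_m=\mathrm{ad}/t^m$ and $\mathrm{ad}_K=\mathrm{ad}\otimes_A K$. The $A$-modules $H^i(G,\mathrm{ad})$ are finitely generated. We first find suitable elements of $G$, and then approximate them by Frobenius elements.

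### 3.1. The trace argument

Let $H\subset G$ be the subgroup that fixes all the fields $F_n$. Then $G/H$ is a pro-2 quotient of $G_{F,S_0}$. The ring of $S_0$-integers is principal, so Kummer theory and the unit theorem give
$$\operatorname{Hom}(G_{F,S_0},\mathbb Z/2)=\mathcal E/\mathcal E^2\cong(\mathbb Z/2)^{|S_0|}.\tag{3.1}$$
In particular, if $\bar\rho$ is dihedral then $L\subset F_1$, by (A1). Put
$$H^{\rm reg}=\{\sigma\in H:\operatorname{tr}\bar\rho(\sigma)\ne0\}.$$

**Lemma 3.1.1.** *The representation $r|_H$ is absolutely irreducible over $K$, and $H^{\rm reg}$ has Haar measure greater than $1/2$ in $H$.*

*Proof.* Suppose that the projective image of $\bar\rho$ is $\mathrm{SL}_2(\mathbb F_q)$. This group is simple and non-abelian, so it is also the projective image of $H$. This gives irreducibility. The proportion of elements of trace zero is $q/(q^2-1)<1/2$.

In the dihedral case, the projective image of $H$ is the rotation group, of odd order $m\geq 3$. So $H^{\rm reg}$ has measure $1-1/m$.

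Take $\sigma\in H^{\rm reg}$. The two eigenlines of $r(\sigma)$ in $A^2$ reduce to the two $G_L$-stable lines of $\bar\rho$. If $H$ had a stable line over $\overline K$, its stable lines would form a nonempty $G$-stable subset of these two eigenlines. Since $G_L$ fixes their distinct reductions, it would fix such a line. The point would then be dihedral. ∎

**Lemma 3.1.2.** *There are $\gamma_1,\dots,\gamma_h\in H^{\rm reg}$ such that the kernel of*
$$H^1(G,\mathrm{ad}_K)\to\bigoplus_{i=1}^h\mathrm{ad}_K/(\gamma_i-1)\mathrm{ad}_K,\qquad c\mapsto(c(\gamma_i))_i,$$
*has dimension at most $|S_0|$.*

*Proof.* The source is finite-dimensional. So it suffices to bound the space of classes with $c(\gamma)\in(\gamma-1)\mathrm{ad}_K$ for every $\gamma\in H^{\rm reg}$. For such a class, put $\tilde r=(1+\varepsilon c)r$. Then $\tilde r(\gamma)$ is conjugate to $r(\gamma)$ for all $\gamma\in H^{\rm reg}$.

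Let $\sigma\in H\smallsetminus H^{\rm reg}$. By Lemma 3.1.1, there is $\gamma$ such that both $\gamma$ and $\sigma\gamma$ lie in $H^{\rm reg}$. Every two-dimensional representation satisfies
$$\operatorname{tr}(\sigma)\operatorname{tr}(\gamma)=\operatorname{tr}(\sigma\gamma)+\det(\gamma)\operatorname{tr}(\sigma\gamma^{-1}).$$
Applied to $\bar\rho$, this shows that $\sigma\gamma^{-1}\in H^{\rm reg}$. Applied to $\tilde r$ and $r$, it then gives $\operatorname{tr}\tilde r(\sigma)=\operatorname{tr}r(\sigma)$, since $\operatorname{tr}r(\gamma)\neq0$. So the two traces agree on all of $H$.

Extend linearly to $K[H]$ and write $\tilde r=r+\varepsilon\partial$, so that $\operatorname{tr}\partial=0$. By Lemma 3.1.1, $r:K[H]\to M_2(K)$ is surjective. If $r(a)=0$, then $\operatorname{tr}(\partial(a)r(b))=\operatorname{tr}\partial(ab)=0$ for all $b$, so $\partial(a)=0$. Thus $\partial$ factors through a derivation of $M_2(K)$, which is inner.

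This means that $c|_H$ is a coboundary. By inflation and restriction, the class comes from $H^1(G/H,\mathrm{ad}_K^H)=\operatorname{Hom}(G/H,K)$. Now apply (3.1). ∎

### 3.2. Auxiliary primes

We regard $A$ as an $R_Q^\square$-algebra through $R_Q^\square\to R\to A$.

**Proposition 3.2.1.** *There are Taylor–Wiles sets $Q_n$ of level $n$ and cardinality $h$, and a constant $C$, such that for each $m$ and all sufficiently large $n$,*
$$\operatorname{length}_A\operatorname{Der}_P(R_{Q_n}^\square,A_m)\le(|S_0|+2h-1)m+C.$$
*The number of generators of $R_{Q_n}^\square$ is bounded independently of $n$.*

*Proof.* Exhaust the maximal extension of $F$ unramified outside $S$ by an increasing sequence of finite Galois extensions $E_n$. Choose $E_n$ to contain $F_n$ and the field cut out by $\bar\rho$. By Chebotarev, choose $Q_n$ to consist of distinct places whose Frobenius classes in $\mathrm{Gal}(E_n/F)$ are those of $\gamma_1,\dots,\gamma_h$. This is a Taylor–Wiles set of level $n$.

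Allowing ramification at $Q_n$ increases $\dim H^1(G,\mathrm{ad}\,\bar\rho)$ by at most $4h$. This proves the last assertion.

Write $h_v^0$ for the length of $H^0(G_v,\mathrm{ad}_m)$. Let $\mathrm{Sel}$ and $\mathrm{Sel}^\perp$ be the submodules of $H^1(G_{F,S\cup Q_n},\mathrm{ad}_m)$ of classes that vanish at $S$ and at $Q_n$, respectively.

A $P$-derivation gives a first-order deformation, together with bases in which it is constant on each $G_v$ for $v\in S$. Since $H^0(G,\mathrm{ad}_m)=A_m$, the length to be bounded is at most
$$\operatorname{length}\mathrm{Sel}+\sum_{v\in S}h_v^0-m.$$
The module $\mathrm{ad}_m$ is killed by 2, so the trace pairing identifies it with its Cartier dual. By local duality, $H^1(G_v,\mathrm{ad}_m)$ has length $2h_v^0$ for $v\in Q_n$. The Greenberg–Wiles formula [DDT, Theorem 2.19] therefore turns the last expression into
$$\operatorname{length}\mathrm{Sel}^\perp+\sum_{v\in Q_n}h_v^0-m.$$

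Fix $m$. Classes in $\mathrm{Sel}^\perp$ are unramified at $Q_n$, so they lie in the finite group $H^1(G,\mathrm{ad}_m)$. For large $n$ we may therefore replace the Frobenius elements by the $\gamma_i$. Then $h_v^0=2m+O(1)$, since $r(\gamma_i)$ has distinct eigenvalues. Also
$$\mathrm{Sel}^\perp=\ker\Big(H^1(G,\mathrm{ad}_m)\to\bigoplus_i\mathrm{ad}_m/(\gamma_i-1)\mathrm{ad}_m\Big).$$
The cokernel of $H^1(G,\mathrm{ad})/t^m\hookrightarrow H^1(G,\mathrm{ad}_m)$ embeds in the finite torsion submodule of $H^2(G,\mathrm{ad})$. So Lemma 3.1.2 gives $\operatorname{length}\mathrm{Sel}^\perp\le|S_0|m+O(1)$. The implied constants depend only on $r$ and the $\gamma_i$. ∎

## 4. Promodularity

Let $Y\subset\operatorname{Spec}R$ be the support of $M$. Since $M$ is nonzero and finite free over $\mathcal O[[\Gamma]]$, the set $Y$ is finite over $\mathcal O[[\Gamma]]$ and has dimension $d+1$. We show first that $Y$ contains all generizations of certain primes, and then that it contains the image of $X$.

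### 4.1. Patching

Let $\mathfrak p\in Y$ contain 2 and satisfy $\dim R/\mathfrak p=1$. After an unramified extension of $\mathcal O$, which only extends scalars in $R$ and $M$, the normalization of $R/\mathfrak p$ is $A$. Call $\mathfrak p$ *good* if the point $R\to A$ satisfies three conditions:

- it is not dihedral;
- $\theta_v\ne1$ for all $v\mid2$;
- $\operatorname{tr}r(\varphi_v)=0$ for all $v\in\Sigma$.

**Proposition 4.1.1.** *Every prime of $R$ contained in a good prime $\mathfrak p$ lies in $Y$.*

*Proof.* Take the sets $Q_n$ of Proposition 3.2.1. Put $R_n=R_{Q_n}^\square$, $M_n=M_{Q_n}\otimes_{R_{Q_n}}R_n$, and
$$\Lambda_\infty=\mathcal O[\zeta][[\Gamma\times\mathbb Z_2^{2h}]][[y_1,\dots,y_{4|S|-1}]].$$
Let $\mathfrak a$ be the kernel of the augmentation $\Lambda_\infty\to\mathcal O[[\Gamma]]$, under which $\zeta\mapsto1$.

Generators of $\Delta_{Q_n}\times\Delta_{Q_n}$ and the framing variables make $R_n$ a $\Lambda_\infty$-algebra. We have $R_n/\mathfrak a=R$ and $M_n/\mathfrak a\cong M$. The module $M_n$ is free, of rank independent of $n$, over the quotient of $\Lambda_\infty$ in which $\mathbb Z_2^{2h}$ is replaced by $(\mathbb Z/2^n)^{2h}$.

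The $R_n$ have boundedly many generators. So for each $j$, these data modulo $\mathfrak m_{R_n}^j$ fall into finitely many isomorphism classes. The usual diagonal argument, as in [Ki1, §3.3], gives a subsequence and the following limits:

- a complete Noetherian local ring $R_\infty$, an algebra over $\Lambda_\infty$ and $P$, with $R_\infty/\mathfrak a=R$;
- an $R_\infty$-module $M_\infty$, finite free over $\Lambda_\infty$, with $M_\infty/\mathfrak a\cong M$.

For each $j$ and all large $n$ in the subsequence, $R_\infty/\mathfrak m_{R_\infty}^j\cong R_n/\mathfrak m_{R_n}^j$, compatibly with these structures.

A derivation with values in $A_m$ kills the $(m+1)$-st power of the maximal ideal. So the bound of Proposition 3.2.1 holds for $R_\infty$ and every $m$. Hence $\operatorname{Der}_P(R_\infty,A)$ has rank at most $|S_0|+2h-1$.

Let $\mathcal D$ be the module of derivations $R_\infty\to A$ that kill $P_v$ for $v\in\Sigma$ and for $v\mid\infty$. For $v\in S_1$, the ring $P_v$ is formally smooth of relative dimension 3. Together with Lemma 1.2.1, this shows that $\mathcal D$ has rank at most
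$$g=(|S_0|+2h-1)+(2d+3s)+3|S_1|.$$
With this $g$, and since $|S_0|=s+d+|S_1|$, the integer $\nu$ of §1.3 is
$$\nu=1+g+4|\Sigma|+2d=4|S|+d+2h=\dim\Lambda_\infty^\pm.\tag{4.1}$$

We now localize, after adjoining a variable as in [BIP, §3.5]. Let $\mathfrak P$ be the kernel of the surjection $R_\infty[[t]]\to A$, and let $B'$ be the completion of $R_\infty[[t]]_{\mathfrak P}$. It is an algebra over the completion $\mathcal C$ of $\mathcal O[[t]]_{(\varpi)}$, and both rings have residue field $K$.

The $A$-dual of $\mathfrak P/(\mathfrak P^2,\varpi)$ is $\operatorname{Der}_{\mathcal O}(R_\infty,A)$. The local matrices at $\Sigma$ and at infinity define a map $\operatorname{Spec}B'\to\prod_v\mathcal M_v$, and its relative tangent space at the closed point is therefore $\mathcal D\otimes_AK$. Choose $g$ elements of $\mathfrak m_{B'}$ that span the relative cotangent space. They give a surjection $B\to B'$, where $B$ is the completed local ring of $\mathcal M$ at a $K$-point. Since $\mathfrak p$ is good, $\operatorname{tr}\Phi_v=0$ at this point for $v\in\Sigma$.

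By (4.1), $M_\infty^\pm[[t]]$ is a Cohen–Macaulay $R_\infty[[t]]$-module of dimension $\nu+1$. Its support contains the one-dimensional prime $\mathfrak P$, because $\mathfrak p\in Y$. So, for $N=M_\infty\otimes_{R_\infty}B'$, both $N^+$ and $N^-$ are nonzero and Cohen–Macaulay of dimension $\nu$. By Proposition 1.3.1, the support of $N$ contains every prime of $B'$ that contains $\zeta-1$.

Let $\mathfrak q\subset\mathfrak p$ be a prime of $R$, and view both as primes of $R_\infty$. The map $(R_\infty)_{\mathfrak p}\to B'$ is faithfully flat, so $\mathfrak q$ is in the support of $M_\infty$. It contains $\mathfrak a$, so it is in the support of $M$. ∎

### 4.2. From one component to all

**Lemma 4.2.1.** *Every closed subset of $Y$ of dimension at least $d-3s-|\Sigma|$ contains a good prime.*

*Proof.* Impose the equations $\varpi=0$ and $\operatorname{tr}r(\varphi_v)=0$ for $v\in\Sigma$. These elements lie in $\mathfrak m_R$, by (A1). So we obtain a closed set $Y'$ of dimension at least $d-e>0$.

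For each $\Gamma'$ in Lemma 1.5.1, the locus in $Y'$ where $\theta$ is trivial on $\Gamma'$ is finite over $\mathbb F[[\Gamma/\Gamma']]$. It therefore has dimension less than $d-e$. One-dimensional primes are dense in the punctured spectrum of a Noetherian local ring. So some such prime of $Y'$ avoids all these loci, and it is good. ∎

**Proposition 4.2.2.** *The theorem holds under assumptions (A1)–(A5).*

*Proof.* Call an irreducible component of $X$ *pro-modular* if it maps into $Y$.

Let $\mathfrak p$ be good. There is a point of $X$ above it, because (a) gives the required lines when $\theta_v\ne\theta_v'$. Any component through any point above $\mathfrak p$ is pro-modular. Indeed, its generic point maps to a prime contained in $\mathfrak p$, and Proposition 4.1.1 applies. Since $Y$ contains a good prime, pro-modular components exist.

Let $X_1$ be their union. Suppose that the union $X_2$ of the other components is nonempty. By Proposition 1.4.2 and Lemma 4.2.1, some point of $X_1\cap X_2$ lies above a good prime. A component of $X_2$ through that point is pro-modular, a contradiction.

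So $X$ maps into $Y$. By (2), the point $(\rho,(\chi_v))$ lifts to $X$. Apply Proposition 2.2.1(4). ∎

## 5. The main theorem

It remains to arrange (A1)–(A5). We first find a modular lift in the dihedral case, and then make the base changes.

### 5.1. An ordinary lift

The following construction is the one used in [All, Lemma 5.1.2], where the adjustment of signs is attributed to Serre. It rests on a consequence of [Wil, Theorem 3]: a cuspidal Hilbert eigenform of parallel weight one, with unit $U$-eigenvalues at the places above 2, is congruent to an ordinary cuspidal eigenform of parallel weight at least two.

**Lemma 5.1.1.** *Suppose that $\bar\rho$ is dihedral and that $\bar\rho(G_v)$ is a 2-group for each $v\mid2$. Then $\bar\rho\cong\bar\rho_{\pi_0}$ for a nearly ordinary, regular algebraic, cuspidal $\pi_0$.*

*Proof.* Write $\bar\rho=\operatorname{Ind}_{G_L}^{G_F}\bar\vartheta$, and let $\vartheta$ be the Teichmüller lift of $\bar\vartheta$. It has odd order, so it is trivial on the decomposition groups above 2.

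By weak approximation, choose $\beta\in L^\times$ that is a square at every place above 2 and has opposite signs at each pair of conjugate real places. Let $\eta$ be the character of $L(\sqrt\beta)/L$. Then $\operatorname{Ind}(\vartheta\eta)$ is an irreducible, totally odd Artin representation that lifts $\bar\rho$. By automorphic induction, it comes from a cuspidal newform of parallel weight one.

Its restriction to $G_v$, for $v\mid2$, is the sum of the trivial character and a character of order at most 2. So the newform has a stabilization with $U$-eigenvalue 1 at each $v\mid2$. Apply Wiles's theorem. ∎

### 5.2. Proof of the theorem

By (F3), we may repeatedly replace $F$ by a totally real solvable extension over which $\bar\rho$ stays absolutely irreducible. By [CHT, Lemma 4.1.2], there are such extensions that are linearly disjoint from the field cut out by $\bar\rho$ and have prescribed Galois completions at finitely many finite places.

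**5.2.1. Local conditions.** For $v\mid2$, the semisimplification of $\bar\rho|_{G_v}$ is a sum of two characters of odd order. Make a base change whose local degrees above 2 are odd and which kills these characters. This preserves (5), and now each $\bar\rho(G_v)$ is a 2-group. By (4) and Lemma 5.1.1, there is a nearly ordinary $\pi_0$ that lifts $\bar\rho$.

Let $\Sigma_0$ be the set of odd places where $\rho$ or $\rho_{\pi_0}$ ramifies. After each later base change, we replace $\Sigma_0$ by the set of places above it. Make a second base change, of even degree and split above 2, such that at each place of $\Sigma_0$ the representation $\bar\rho$ becomes trivial and inertia becomes unipotent in $\rho$ and $\rho_{\pi_0}$. This is possible by Grothendieck's monodromy theorem.

**5.2.2. Large ranks.** Let $F^{(j)}$ be the $j$-th layer of the cyclotomic $\mathbb Z_3$-extension of $F$. No finite place splits completely in this tower. So $s$ and $|\Sigma_0|$ stay bounded, while every $d_v$ tends to infinity.

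By (F4), the projective image of $\bar\rho$ has abelianization of order at most 2, so it does not shrink in the tower. Condition (5) is preserved because the degrees are odd.

Suppose that $\bar\rho$ is dihedral and $L$ is not CM. Let $a\ge1$ be the number of real places of $F$ that split in $L$, and put $L^{(j)}=LF^{(j)}$. By the unit theorem, $\mathcal O_{L^{(j)}}^-$ has rank $3^ja$. The subgroup of order 3 in $\mathrm{Gal}(L^{(j)}/L)\cong\mathbb Z/3^j$ fixes a subgroup of rank only $3^{j-1}a$. So $\mathbb Z/3^j$ acts faithfully on $\mathcal O_{L^{(j)}}^-$ modulo torsion.

The 2-adic logarithm embeds this quotient equivariantly in $L^{(j)}\otimes\mathbb Q_2$. The $\mathbb Q_2$-span of the image is thus a faithful representation of $\mathbb Z/3^j$. Its dimension is at least
$$[\mathbb Q_2(\mu_{3^j}):\mathbb Q_2]=2\cdot3^{j-1},$$
and this dimension is the rank that appears in (A5).

Replace $F$ by $F^{(j)}$ with $j$ large. Then (A5) holds for every set $\Sigma$ with $|\Sigma|\le|\Sigma_0|+2$.

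**5.2.3. Two more places.** The set $D^\times\backslash\mathrm{GL}_2(\mathbb A_F^\infty)/\mathrm{GL}_2(\widehat{\mathcal O}_F)Z$ is finite, and so is each group $(D^\times\cap x\,\mathrm{GL}_2(\widehat{\mathcal O}_F)Z\,x^{-1})/F^\times$. Hence, up to conjugacy and scalars, only finitely many noncentral $\gamma\in D^\times$ occur in these groups. Fix representatives. The discriminant of the characteristic polynomial of each one is totally negative.

Choose an odd place $v_0\notin\Sigma_0$ at which the discriminants and reduced norms of all these $\gamma$ are units. Require its Frobenius to be a complex conjugation in the field generated by the square roots of the discriminants and the field cut out by $\bar\rho$.

Then $\operatorname{tr}\bar\rho(\mathrm{Frob}_{v_0})=0$, and each $\gamma$ has irreducible characteristic polynomial modulo $v_0$. On the other hand, an element of $U_0(\{v_0\})Z$ whose determinant is a unit at $v_0$ has split characteristic polynomial modulo $v_0$. So (A4) holds whenever $v_0\in\Sigma$.

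Finally, the projective image of $\bar\rho$ has abelianization of order at most 2. So every coset of the closed commutator subgroup of $G_F$ contains an element whose projective image has 2-power order. On such an element $\operatorname{tr}\bar\rho$ vanishes.

By Chebotarev, every narrow ideal class therefore contains infinitely many places $v_1$ with $\operatorname{tr}\bar\rho(\mathrm{Frob}_{v_1})=0$. Choose such an odd place $v_1\notin\Sigma_0\cup\{v_0\}$ so that the product of the places in
$$\Sigma=\Sigma_0\cup\{v_0,v_1\}$$
has a totally positive generator $\beta$. Then $F(\sqrt\beta)$ satisfies (A3).

All of (A1)–(A5) now hold, and Proposition 4.2.2 proves the theorem. ∎
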